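\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{tikz}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\EL}{{\sf EL}}
\newcommand{\Win}{{\sf Win}}
\newcommand{\Attr}{{\it Attr}}
\newcommand{\Mem}{{\sf Mem}}
\newcommand{\Cpt}{{\sf Cap}}

\title{Tight Memory Bounds for Energy Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an energy parity game, player~1 has to satisfy a parity condition on a
weighted graph without running out of energy. For $n$ states, $d$ priorities
and largest weight $W$, Chatterjee and Doyen showed that memory $ndW$ suffices
and that $2(n-1)W+1$ may be needed. We close this gap. Let
$k=\lfloor d/2\rfloor$, and let $\Delta$ be the largest amount of energy lost
on a simple path. We prove that: (a)~the worst-case memory is exactly
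$(k+1)\Delta+1$, and the worst-case battery capacity is exactly $(k+1)\Delta$;
(b)~in terms of $n$, $d$ and $W$, both lie between $(k+1)(n-k-2)W$ and
$(k+1)(n-k+1)W$, which determines them up to a factor $1+O(1/n)$ for every
number of priorities; and (c)~if the memory is updated from states rather than
edges, then the worst case is exactly $(s+1)(k+1)\Delta+1$, where $s$ counts
the player-2 states whose outgoing weights differ. In that model the bound
$ndW$ fails, and the right order is $n^2dW$. We deduce asymptotically tight
memory bounds for $\varepsilon$-optimal play in mean-payoff parity games.
\end{abstract}

\section{Introduction}

A winning strategy in a game on a graph is a controller for a reactive system,
and its memory measures the size of that controller. Parity
objectives~\cite{EJ91,Zie98} model functional requirements, and energy
objectives~\cite{CAHS03,BFLMS08} model a resource that is consumed and
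replenished. Neither needs any memory on its own. Their conjunction does,
because the controller must know when it has saved enough to pay for a visit to
a good priority.

Chatterjee and Doyen~\cite{CD12} introduced energy parity games and studied both
their strategies and their decision problem. The algorithmic side has advanced
considerably since then. For the equivalent mean-payoff parity games there are
pseudo-quasi-polynomial~\cite{DJL18} and quasi-polynomial~\cite{OAI26}
algorithms, and mean-payoff games and parity games are now known to be solvable
in polynomial time (see~\cite{Com26}). The bounds on strategies have hardly
moved. For $n$ states, $d$ priorities and largest weight $W$, the strategy
complexity theorem of~\cite{CD12} gives memory $ndW$. Amram, Maoz, Pistiner and
Ringert~\cite{AMPR20} lowered this to $d(n-1)W+1$ by showing that a battery of
capacity $d(n-1)W$ is enough. To our knowledge, the best lower bound is still
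$2(n-1)W+1$, from a one-player game with two priorities~\cite{CD12}. This leaves
open whether the memory has to grow with $d$ at all.

In this paper we show that it does, and we determine how. Let
$k=\lfloor d/2\rfloor$, and let $\Delta\le (n-1)W$ be the largest loss of energy
along a simple path. Our results are the following.

\begin{enumerate}
\item \emph{Upper bound.}
Player~1 wins with capacity $B$ and memory $B+1$, where
\[
B=\min\bigl\{(k+1)\Delta,\ (k(n-k)+n-1)W\bigr\}.
\]
This improves on~\cite{AMPR20} for every $d\ge3$, by a factor that approaches
$2$ for large $d=o(n)$ and $4$ for $d=n$. The strategy needs only the minimum
initial credit. It compares a counter with at most $k+1$ thresholds per state,
so it has a description of polynomial size.

\item \emph{Matching lower bound.}
Capacity $(k+1)\Delta$ and memory $(k+1)\Delta+1$ may be necessary, for all
$k,\Delta\ge1$. In terms of $n$, $d$ and $W$, we raise the known lower bound by
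a factor of order $d$, to more than $(k+1)(n-k-2)W$. The upper and lower bounds
then agree up to a factor $1+O(1/n)$, uniformly in $d$ and $W$. In these
parameters an additive gap of $(3k-1)W$ remains, which we do not close for
$d\ge4$.

\item \emph{State-reading transducers.}
The bounds above let a strategy update its memory from the edge just taken, as
it must in order to track the energy level. The formal definition
in~\cite{CD12} lets it read only states. We determine the worst-case memory
exactly for this model too. It is of order $n^2dW$, so the bound $ndW$ has to be
understood for transducers that read edges.

\item \emph{Mean-payoff parity games.}
The worst-case memory of $\varepsilon$-optimal strategies is asymptotic to
$2(k+1)(n-k)W/\varepsilon$ when $n$ and $W/\varepsilon$ are large.
\end{enumerate}

\noindent\emph{Relation to earlier techniques.}
Our upper bound uses the recursive decomposition of McNaughton and
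Zielonka~\cite{McN93,Zie98}, adapted to weighted games in~\cite{CD12,DJL18},
and the good-for-energy strategies of~\cite{CD12}. A truncated energy level
serves as memory in~\cite{AMPR20}. For B\"uchi conditions,
C\^{\i}rstea~\cite{Cir19} gives strategies that choose between two moves
according to the available resources. What we add is a way to compute the
thresholds of all levels at once, as losses of paths in one auxiliary graph.
Dantam and Mayr~\cite{DM26} show that randomized strategies for parity with
strictly positive mean payoff need one memory value per even priority. Our
lower bound shows that with an energy objective the cost of the priorities and
the cost of counting energy multiply.

\section{Definitions}

\noindent{\bf Games.}
A \emph{game graph} $G=\tuple{Q,E}$ is a finite directed graph without dead
ends, in which player~1 chooses the successor at the states of $Q_1$ and
player~2 at those of $Q_2=Q\setminus Q_1$. We write $G[H]$ for the subgraph
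induced by $H\subseteq Q$. An \emph{energy parity game} also has priorities
$p:Q\to\mathbb N$ and weights $w:E\to\mathbb Z$. Throughout, $n=\abs Q$, there
are at most $d\le n$ distinct priorities, $k=\lfloor d/2\rfloor$, and all
weights lie in $[-W,W]$. The \emph{energy level} $\EL(\tau)$ of a finite path
$\tau$ is the sum of its weights, and its \emph{loss} is $-\EL(\tau)$. We write
$\Delta\ge0$ for the largest loss of a path without repeated states.

\smallskip\noindent{\bf Winning strategies.}
A \emph{strategy} of player~1 selects a successor for each finite path ending in
$Q_1$. Its \emph{outcomes} are the infinite paths that follow these selections.
An infinite path \emph{satisfies parity} if the least priority that it visits
infinitely often is even. A strategy \emph{wins from $q$ with credit
$c\in\mathbb N$} if every outcome from $q$ satisfies parity and has
$c+\EL(\tau)\ge0$ for all its prefixes $\tau$. It is \emph{winning} from $q$ if
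this holds for some $c$. We denote by $\Win$ the set of states that have a
winning strategy, and by $v(q)$ the least sufficient credit at $q\in\Win$.
We use the classical fact that in a finite parity game, player~1 has one
memoryless strategy that wins from all her winning states~\cite{EJ91,Zie98}.

\smallskip\noindent{\bf Capacity.}
Given a \emph{capacity} $B\in\mathbb N$ and a credit $c$, the \emph{counter}
along a path $q_0q_1\dots$ is
\[
e_0=\min\{B,c\},\qquad e_{i+1}=\min\{B,\ e_i+w(q_i,q_{i+1})\}.
\]
A strategy \emph{wins with capacity $B$} and credit $c$ if all its outcomes
satisfy parity and keep the counter nonnegative (this is the weak upper bound
of~\cite{BFLMS08}). Such a strategy also wins with credit $c$ in the previous
sense.

\smallskip\noindent{\bf Memory.}
A \emph{transducer} consists of a finite set $M$, an initial value $m_0\in M$, a
next-move function $M\times Q_1\to Q$, and an update function $M\times E\to M$.
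It implements a strategy with \emph{memory} $\abs M$. It is
\emph{state-reading} if the update on an edge $(q,q')$ does not depend on $q'$.
This restriction, which is the model of~\cite{CD12}, is imposed only in
Section~\ref{sec:state}.

The \emph{product} of a game with a transducer is the weighted graph on the
pairs $(q,m)$ that can occur when the strategy is played from the initial state.
If the strategy is winning, the product has no negative cycle. The largest loss
$\varphi(x)$ of a finite path from a node $x$ is then finite, and
\begin{equation}\label{eq:phi}
\varphi(y)\le\varphi(x)+\EL(\tau)\qquad\text{for every path $\tau$ from $x$ to $y$.}
\end{equation}

\noindent{\bf Attractors.}
If $G[H]$ is a game graph and $X\subseteq H$, then $\Attr_H(X)$ is the set of
states from which player~1 can force a visit to $X$ in $G[H]$. The \emph{rank}
of such a state is the number of steps she needs. In $\Attr_H(X)\setminus X$,
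each player-1 state has a successor of smaller rank, which we call its
\emph{attractor move}. All successors in $H$ of a player-2 state of this set have
smaller rank.

\section{Upper Bounds for Energy Parity Games}\label{sec:upper}

We organize $\Win$ into a tree of regions of depth at most $k$. Each region
has a memoryless strategy, and each state has an energy threshold for every
region that contains it. Player~1 plays the strategy of the smallest region
that she can afford.

Call $H\subseteq Q$ \emph{won} if $G[H]$ is a game graph in which player~1 wins
from every state, and write $v_H$ for the least credits in $G[H]$. Outcomes of
winning strategies stay in $\Win$, and player~2 cannot leave $\Win$. Hence
$\Win$ is won and $v_{\Win}=v$.

The first lemma is a version of the good-for-energy strategies of~\cite{CD12}
that also keeps track of the credit.

\begin{lemma}\label{lem:gfe}
For every won set $H$ there is a memoryless strategy $\gamma_H$ in $G[H]$ such
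that:
\begin{itemize}
\item[$(a)$] $v_H(q)+w(q,q')\ge v_H(q')$ for all edges $(q,q')$ of $G[H]$
consistent with $\gamma_H$, so every cycle of such edges has nonnegative weight;
\item[$(b)$] every outcome of $\gamma_H$ in $G[H]$ whose energy levels are
bounded from above satisfies parity.
\end{itemize}
\end{lemma}

\begin{proof}
Define the \emph{slack} of $(q,q')$ as $v_H(q)+w(q,q')-v_H(q')$. When a winning
strategy reaches a state $q'$, the remaining credit is at least $v_H(q')$.
Therefore all edges from $Q_2$ have nonnegative slack, and every state of $Q_1$
has an edge of nonnegative slack. Form a parity game from $G[H]$ by deleting the
edges of negative slack and redirecting those of positive slack to a sink of
even priority.

Player~1 wins this game from every $q\in H$, by following a strategy that wins
in $G[H]$ from $q$ with credit $v_H(q)$. Indeed, as long as all slacks have been
zero, the remaining credit is $v_H$ of the current state, so the next edge has
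nonnegative slack. If the sink is never reached, the play is an outcome of that
strategy and satisfies parity.

Let $\gamma_H$ be a memoryless strategy that wins the parity game from all
states, where a move to the sink is read as an edge of positive slack. Then
$(a)$ holds. The slacks along a path from $q$ to $q'$ add up to its energy level
plus $v_H(q)-v_H(q')$. So an outcome with bounded energy levels has only
finitely many edges of positive slack. One of its suffixes is then a winning play
of the parity game, which gives~$(b)$.
\qed
\end{proof}

A \emph{block} is a nonempty won set whose least priority is even. A set
$D\subseteq H$ is \emph{closed in $H$} if no edge leads from $D\cap Q_2$ to
$H\setminus D$.

\begin{lemma}\label{lem:block}
Let $H$ be won. $(a)$~For all $X\subseteq H$, the set $H\setminus\Attr_H(X)$ is
won. $(b)$~If $H\ne\emptyset$, then some block is closed in $H$.
\end{lemma}

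\begin{proof}
$(a)$ In $G[H]$, player~1 has no edge leaving $H\setminus\Attr_H(X)$, and
player~2 can always stay in this set. So it induces a game graph, and winning
strategies of $G[H]$ remain winning in it.

$(b)$ Let $D$ be minimal among the nonempty won sets closed in $H$, and suppose
that its least priority $o$ is odd. Fix a winning strategy $\sigma$ in $G[D]$
from some state, and consider the finite prefixes of its outcomes. If each of
them had a proper extension ending in priority $o$, some outcome would violate
parity. So there is a prefix $\tau$ with no such extension. Let $D'$ be the set
of last states of the proper extensions of $\tau$. It is nonempty and avoids
priority $o$. It is closed in $D$, hence in $H$, and it is won, by continuing
to play $\sigma$. This contradicts the minimality of $D$.
\qed
\end{proof}

\noindent{\bf Regions.}
If a block $D$ contains an odd priority, let $T(D)$ be the set of its states
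whose priority is below the least odd priority of $D$. This set is nonempty and
has only even priorities.

We process pairs $(H,T)$ recursively, starting with $(\Win,\emptyset)$. The pair
$(H,T)$ defines the \emph{region} $R=H\setminus T$, with \emph{host} $H$. Put
$A_0=\Attr_H(T)$ and $H_1=H\setminus A_0$. For $i=1,2,\dots$, as long as
$H_i\neq\emptyset$, use Lemma~\ref{lem:block} to choose a block $D_i$ closed in
$H_i$, and put
\[
A_i=\Attr_{H_i}(D_i),\qquad H_{i+1}=H_i\setminus A_i .
\]
The sets $D_i$ are the \emph{blocks of $R$}. For each $D_i$ that contains an odd
priority we process $(D_i,T(D_i))$, and the resulting region is a \emph{child}
of $R$.

The children of $R$ are nonempty proper subsets of pairwise disjoint blocks of
$R$. So the regions form a finite tree under inclusion, and any two are nested or
disjoint. The root $\Win$ has depth $0$. For a region $R$ and $q\in\Win$, we write
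$R\vee q$ for the smallest region that contains $R\cup\{q\}$.

The strategy $\sigma_R:R\cap Q_1\to H$ plays $\gamma_{D_i}$ on $D_i$. It plays
the attractor moves on $A_0\setminus T$ and on the sets $A_i\setminus D_i$. An
\emph{$R$-edge} is an edge $(q,q')$ with $q\in R$, and with $q'=\sigma_R(q)$ if
$q\in Q_1$.

\begin{lemma}\label{lem:depth}
A region of depth $j\ge1$ has at most $n-2j+1$ states, and $j\le k$.
\end{lemma}

\begin{proof}
Let $H$ be the host of a region $R$ other than the root, and let $o$ be the least
odd priority of $H$. A block $D$ of $R$ avoids $T(H)$, so its priorities are at
least $o$. Its least priority is even, so they all exceed $o$. Thus $D$ misses
two priorities of $H$, and at least two states.

By induction, a host at depth $j\ge1$ has at most $n-2(j-1)$ states and at most
$d-2(j-1)$ priorities. It has at least two priorities, so $j\le k$. Its region
omits the nonempty set $T(H)$, which gives the bound on the size.
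\qed
\end{proof}

\begin{lemma}\label{lem:trap}
Let $R$ be a region. Suppose that an infinite path stays in $R$, and that each of
its edges is an $S$-edge for some region $S\subseteq R$ (which may depend on the
edge). Then the path eventually stays in one block of $R$. In particular, every
cycle of $R$-edges has nonnegative weight.
\end{lemma}

\begin{proof}
Order $R$ from bottom to top as
\[
A_0\setminus T,\quad D_1,\quad A_1\setminus D_1,\quad D_2,\quad A_2\setminus D_2,\quad\dots
\]
The states of a block are tied, and the other parts are ordered by increasing
rank. We show that each edge $(q,q')$ of the path stays in a block or goes
strictly down.

Suppose that $q\in A_i$ is in no block of $R$. Then $S=R$, so $q'$ is in $A_i$
with smaller rank, or in some $A_h$ with $h<i$. If $q\in D_i\cap Q_2$, then $q'$
is in $D_i$ or in some $A_h$ with $h<i$, because $D_i$ is closed in $H_i$.
Finally let $q\in D_i\cap Q_1$. Either $S=R$ and $q'=\gamma_{D_i}(q)$, or the host
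of $S$ is contained in $D_i$. In both cases $q'\in D_i$.

This proves the first statement. Applied to a repeated cycle of $R$-edges, it
shows that the cycle lies in a block $D$. The cycle is then consistent with
$\gamma_D$, and Lemma~\ref{lem:gfe}$(a)$ applies.
\qed
\end{proof}

\noindent{\bf Thresholds.}
The \emph{region graph} has a node $(q,R)$ for each region $R$ and each $q\in R$.
For each $R$-edge $(q,q')$ it has an edge of weight $w(q,q')$ from $(q,R)$ to
$(q',R\vee q')$. The \emph{threshold} $\theta(q,R)\ge0$ is the supremum of the
losses of the finite paths from $(q,R)$. By definition,
\begin{equation}\label{eq:theta}
\theta(q,R)+w(q,q')\ \ge\ \theta(q',R\vee q')\qquad\text{for every $R$-edge $(q,q')$.}
\end{equation}
For the rest of this section, let
\begin{equation}\label{eq:B}
B=\min\bigl\{(k+1)\Delta,\ (k(n-k)+n-1)W\bigr\}.
\end{equation}

\begin{lemma}\label{lem:threshold}
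All thresholds are at most $B$.
\end{lemma}

\begin{proof}
Along a path of the region graph, the region can only grow. It is therefore
constant on every cycle, and cycles have nonnegative weight by
Lemma~\ref{lem:trap}. So it suffices to bound the loss of a path without repeated
nodes. Such a path meets at most one region of each depth $0,\dots,k$.

For a fixed region $R$, the edges of the path that start at nodes $(q,R)$
project to a path of $G$. This path visits distinct states of $R$, possibly
followed by one state outside $R$, so its loss is at most $\Delta$. The total
loss is thus at most $(k+1)\Delta$.

Moreover, by Lemma~\ref{lem:depth}, the path has at most
\[
n+\sum_{j=1}^{k}(n-2j+1)=n+k(n-k)
\]
nodes. It has one edge fewer, and each edge loses at most $W$.
\qed
\end{proof}

\noindent{\bf The strategy.}
Player~1 maintains the counter with capacity $B$. A region $R$ is
\emph{affordable} at state $q$ and counter value $e$ if $q\in R$ and
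$\theta(q,R)\le e$. The \emph{mode} is the smallest affordable region, if there is
one. In mode $R$, player~1 moves to $\sigma_R(q)$. If there is no mode, she moves
to $\gamma_{\Win}(q)$.

\begin{lemma}\label{lem:wins}
This strategy wins with capacity $B$ from every $q_0\in\Win$, with every credit
$c\ge v(q_0)$.
\end{lemma}

\begin{proof}
Let $q_0q_1\dots$ be an outcome, with counter values $e_0,e_1,\dots$. By
Lemma~\ref{lem:threshold}, if $e_i=B$ then every region containing $q_i$ is
affordable.

First, as long as no mode has appeared, we have $e_i<B$, so the counter has never
been truncated. The play follows $\gamma_{\Win}$, and Lemma~\ref{lem:gfe}$(a)$
gives $e_i\ge v(q_i)\ge0$. If this lasts forever, the energy levels are bounded,
and parity holds by Lemma~\ref{lem:gfe}$(b)$.

Second, suppose that there is a mode $R_i$ at step $i$. Then
$e_i\ge\theta(q_i,R_i)\ge0$, and $(q_i,q_{i+1})$ is an $R_i$-edge. By
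\eqref{eq:theta} and Lemma~\ref{lem:threshold},
\[
e_{i+1}=\min\{B,\ e_i+w(q_i,q_{i+1})\}\ \ge\ \theta(q_{i+1},R_i\vee q_{i+1}).
\]
So there is a mode at step $i+1$, and
\begin{equation}\label{eq:mode}
R_{i+1}\subseteq R_i\vee q_{i+1}.
\end{equation}
In particular, the counter is never negative.

It remains to prove parity when modes appear. The regions that contain all but
finitely many $R_i$ form a nonempty chain. Let $R$ be the smallest of them. By
Lemma~\ref{lem:trap}, the play eventually stays in a block $D$ of $R$. If $D$ has
no odd priority, or if $T(D)$ is visited infinitely often, then parity holds.

Otherwise the play eventually stays in the child $S=D\setminus T(D)$ of $R$.
Choose $i_0$ such that $q_i\in S$ and $R_i\subseteq R$ for all $i\ge i_0$. For
these $i$, either $R_i=R$ or $R_i\subseteq S$. If $R_i\subseteq S$ for one such
$i$, then by~\eqref{eq:mode} the same holds for all later ones, against the choice
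of $R$. Hence $R_i=R$ for all $i\ge i_0$.

It follows that $S$ is not affordable at these steps, so $e_i<B$ and the counter
is no longer truncated. From step $i_0$ on, the play is therefore an outcome of
$\gamma_D$ in $G[D]$ with bounded energy levels. It satisfies parity by
Lemma~\ref{lem:gfe}$(b)$.
\qed
\end{proof}

The counter is the only memory of the strategy, and every state lies in at most
$k+1$ regions. We obtain the following theorem.

\begin{theorem}[Upper Bound]\label{thm:upper}
In every energy parity game, player~1 wins from every $q\in\Win$ with credit
$v(q)$, capacity $B$ and memory $B+1$, where $B$ is given by~\eqref{eq:B}. Her
move depends only on the state and the counter. At each state, it is constant on
each of at most $k+2$ intervals that partition $\{0,\dots,B\}$.
\end{theorem}

Note that the proof uses $W$ only through the inequality $w\ge-W$.

\section{Lower Bounds for Energy Parity Games}\label{sec:lower}

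We construct games with a single source of energy, in which player~2 can force
player~1 to cross the same expensive path $k+1$ times before she recharges.

\smallskip\noindent{\bf The games $\Gamma(k,\ell)$.}
Let $k,\ell\ge1$. Player~1 owns the states $u$, $a_1,\dots,a_\ell$ and
$t_0,\dots,t_{k-1}$, and player~2 owns $z_0,\dots,z_k$. Thus $n=\ell+2k+2$. For
$0\le j<k$ we set $p(t_j)=2j$ and $p(z_j)=2j+1$. All other states have priority
$2k-1$, so there are $2k$ priorities. The edges are those of the chain
\[
z_1\to t_0\to z_2\to t_1\to\cdots\to z_k\to t_{k-1}\to a_1\to\cdots\to a_\ell,
\]
together with
\[
u\to u,\qquad u\to a_1,\qquad a_\ell\to z_j\ \ (0\le j\le k),\qquad z_j\to u\ \ (0\le j<k).
\]
See Fig.~\ref{fig:gamma}. Plays start in $u$. We call the weights
\emph{admissible} if the loop on $u$ has weight $1$, the edges into $a_1$ have
negative weight, and no other edge has positive weight. Lemmas~\ref{lem:exc}
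and~\ref{lem:memory} hold for real admissible weights, a fact that we use in
Section~\ref{sec:mp}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[>=stealth,font=\small,
  one/.style={draw,circle,minimum size=7mm,inner sep=0pt},
  two/.style={draw,rectangle,minimum size=6mm,inner sep=0pt}]
\node[two] (z0) at (0,0) {$z_0$};
\node[two] (z1) at (1.3,0) {$z_1$};
\node[one] (t0) at (2.6,0) {$t_0$};
\node[two] (z2) at (3.9,0) {$z_2$};
\node[one] (t1) at (5.2,0) {$t_1$};
\node[two] (z3) at (6.5,0) {$z_3$};
\node[one] (t2) at (7.8,0) {$t_2$};
\node[one] (a1) at (9.1,0) {$a_1$};
\node[one] (al) at (10.9,0) {$a_\ell$};
\node[one] (u) at (3.9,1.6) {$u$};
\draw[->] (z1)--(t0); \draw[->] (t0)--(z2); \draw[->] (z2)--(t1);
\draw[->] (t1)--(z3); \draw[->] (z3)--(t2); \draw[->] (t2)--(a1);
\draw[->,dashed] (a1)--(al);
\draw[->] (z0) to[bend left=15] (u);
\draw[->] (z1)--(u); \draw[->] (z2)--(u);
\draw[->] (u) to[bend left=20] (a1);
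\draw[->] (u) to[loop above] node {$+1$} (u);
\draw[->] (al) to[bend left=32] (z3);
\draw[->] (al) to[bend left=32] (z2);
\draw[->] (al) to[bend left=32] (z1);
\draw[->] (al) to[bend left=34] (z0);
\end{tikzpicture}
\end{center}
\caption{The game $\Gamma(3,\ell)$. Boxes belong to player~2. The states
$t_0,z_0,t_1,z_1,t_2$ have priorities $0,1,2,3,4$, and all others have priority
$5$.}\label{fig:gamma}
\end{figure}

An \emph{excursion} is a path that starts with the edge $u\to a_1$ and ends at
its first return to $u$. For $1\le j\le k$, \emph{round $j$} is the cycle that
goes from $a_\ell$ to $z_j$ and then follows the chain back to $a_\ell$. It has
$\ell+2(k-j+1)$ edges. The \emph{full excursion} goes from $u$ to $a_\ell$,
performs the rounds $k,k-1,\dots,1$, and ends with $a_\ell\to z_0\to u$. It enters
$a_1$ exactly $k+1$ times, and its number of edges is
\begin{equation}\label{eq:length}
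\ell+\sum_{j=1}^k\bigl(\ell+2(k-j+1)\bigr)+2=(k+1)(\ell+k)+2 .
\end{equation}
Let $L>0$ be its loss.

\begin{lemma}\label{lem:exc}
For admissible weights, $(a)$~player~1 wins $\Gamma(k,\ell)$, and $(b)$~player~2
has a strategy against which every winning strategy produces infinitely many
excursions of loss at least $L$.
\end{lemma}

\begin{proof}
$(a)$ In each excursion, player~1 selects $z_k,z_{k-1},\dots,z_0$ on her
successive visits to $a_\ell$, until the play returns to $u$. These excursions
have bounded length, so she can pay for each of them in advance by taking the loop
on $u$ a fixed number of times.

Let $z_j$ be her last selection in an excursion. Round $k$ cannot be interrupted,
so $j<k$. Round $j+1$ has been completed, and it visited $t_j$, of priority $2j$.
All odd priorities in the excursion are at least $2j+1$. Thus the least priority
of every excursion is even, and parity holds.

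$(b)$ During an excursion, let $\mu$ be the least $j$ such that $t_j$ has been
visited so far in this excursion, with $\mu=k$ if there is none. At $z_j$ with
$1\le j<k$, player~2 moves to $u$ if $j<\mu$, and follows the chain otherwise.

If the excursion ends from a state $z_j$ with $j<\mu$, then all its even
priorities are at least $2\mu>2j+1$, so its least priority is odd. An excursion
whose least priority is even must therefore end from $z_0$, with $\mu=0$.

Now suppose that player~1 selects $z_j$ at $a_\ell$, with $j\ge1$. If $j<\mu$, the
excursion ends. If $j\ge\mu$, then round $j$ is completed, and $\mu$ becomes
$\min\{\mu,j-1\}$. So $\mu$ decreases only through round $\mu$, and only by one.
To bring it from $k$ to $0$, each of the rounds $k,\dots,1$ has to be performed. As
no edge of an excursion has positive weight, every excursion whose least priority
is even has loss at least $L$.

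Consider the play of a winning strategy against this one. It visits $u$
infinitely often, since otherwise it would lose energy at infinitely many entries
into $a_1$ and never regain it. It leaves $u$ infinitely often, since $p(u)$ is
odd. The least priority seen infinitely often is even, and it is the least
priority of infinitely many excursions. These have loss at least $L$.
\qed
\end{proof}

To turn losses into memory we use the following observation.

\begin{lemma}\label{lem:climb}
Let $x_0,x_1,\dots$ be a sequence in a finite set $X$, let $f:X\to\mathbb R$, and
let $\lambda>0$. Suppose that $f(x_{i+1})\le f(x_i)+1$ for all $i$, and that
$f(x_{i+1})\le f(x_i)-\lambda$ for infinitely many $i$. Then $\abs X\ge\lambda+1$.
\end{lemma}

\begin{proof}
Among the indices of the second kind, choose $i<i'$ with $x_i=x_{i'}$. From
$x_{i+1}$ to $x_{i'}$ the value of $f$ rises by at least $\lambda$, in steps of at
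most $1$. It therefore reaches a new maximum at least $\lceil\lambda\rceil$ times
after $x_{i+1}$, and takes at least $\lceil\lambda\rceil+1$ values.
\qed
\end{proof}

\begin{lemma}\label{lem:memory}
For admissible weights, every winning strategy in $\Gamma(k,\ell)$ needs capacity
at least $L$ and memory at least $L+1$.
\end{lemma}

\begin{proof}
An excursion of loss at least $L$ cannot be survived with a smaller capacity, so
the first bound follows from Lemma~\ref{lem:exc}$(b)$.

For the second, take a winning transducer and the play given by
Lemma~\ref{lem:exc}$(b)$. Let $x_0,x_1,\dots$ be the memory values at the
successive occurrences of $u$, and put $f(m)=\varphi(u,m)$. Two consecutive
occurrences are separated by the loop or by an excursion. By~\eqref{eq:phi}, $f$
rises by at most $1$ at each step, and falls by at least $L$ infinitely often.
Lemma~\ref{lem:climb} gives the bound.
\qed
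\end{proof}

Let $\Mem(n,d,W)$ and $\Cpt(n,d,W)$ be the least memory and the least capacity that
suffice to win from every winning state of every game with these parameters.

\begin{theorem}[Strategy Complexity]\label{thm:main}
Let $d\ge2$ and $k=\lfloor d/2\rfloor$.
\begin{enumerate}
\item For every $\Delta\ge1$, among the games with at most $d$ priorities whose
simple paths lose at most $\Delta$, the worst-case capacity is exactly
$(k+1)\Delta$ and the worst-case memory is exactly $(k+1)\Delta+1$.
\item For all $n\ge\max\{d,5\}$ and $W\ge1$, both $\Cpt(n,d,W)$ and
$\Mem(n,d,W)-1$ lie between
\[
\bigl((k+1)(n-k-2)+2\bigr)W\qquad\text{and}\qquad\bigl((k+1)(n-k+1)-2\bigr)W .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds come from Theorem~\ref{thm:upper}, since
$k(n-k)+n-1=(k+1)(n-k+1)-2$. For the lower bounds we apply Lemma~\ref{lem:memory}.

For (1), take $\Gamma(k,1)$ with weight $-\Delta$ on the edges into $a_1$, weight
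$1$ on the loop, and weight $0$ elsewhere. A simple path enters $a_1$ at most once,
and $L=(k+1)\Delta$.

For (2), suppose first that $n\ge2k+3$. Take $\Gamma(k,n-2k-2)$ with weight $-W$ on
all edges except the loop. By~\eqref{eq:length}, $L=((k+1)(n-k-2)+2)W$. If
$n<2k+3$, use the same construction with $k'=\lfloor(n-3)/2\rfloor$ in place of
$k$. Then $1\le k'<k$, and $k'$ maximizes $(x+1)(n-x-2)$ over the integers $x$. So
the loss is at least as large as claimed.
\qed
\end{proof}

As $k\le n/2$, the ratio of the two bounds in (2) is at most $1+6/(n-4)$. For
$d\in\{2,3\}$ the upper bound on memory is $2(n-1)W+1$, which is attained by the
one-player example of~\cite{CD12}. With no restriction on the number of
priorities, the worst-case memory is $(n^2/4+O(n))W$.

\section{Strategy Complexity of State-reading Transducers}\label{sec:state}

A state-reading transducer learns the weight of a move of player~2 only by
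comparing two consecutive states. Call a player-2 state \emph{irregular} if its
outgoing edges do not all have the same weight, and let $s$ be the number of
irregular states. We show that each of them costs one more copy of the counter.

\begin{lemma}\label{lem:state-upper}
The strategy of Theorem~\ref{thm:upper} can be implemented by a state-reading
transducer with memory $(s+1)B+1$.
\end{lemma}

\begin{proof}
On arrival at a state $q'$, the memory holds either the current counter value, or
a pair $(q,e)$ made of the previous state $q$, which is irregular, and the counter
value at $q$. In both cases the memory and $q'$ determine the current counter value
$e'$, and hence the move of player~1. If $q'$ is irregular, the transducer stores
$(q',e')$. Otherwise it knows the weight of the next edge and stores the next
counter value.

For each irregular $q$, one of the $B+1$ pairs can be dropped. If $q$ has an edge
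of negative weight, then $(q,0)$ never occurs, since player~2 could make the
counter negative. If it has none, then after $(q,B)$ the next counter value is
always $B$, and we store $B$ instead. This leaves $B+1+sB$ values.
\qed
\end{proof}

\noindent{\bf The games $\Gamma(k,\ell,r)$.}
For $r\ge1$, we replace the state $u$ of $\Gamma(k,\ell)$ by a \emph{charger}. It
has player-1 states $u_1,\dots,u_r$ and player-2 states $y_0,\dots,y_r$, all of
priority $2k-1$. Its edges are
\begin{itemize}
\item $u_i\to y_i$, of weight $0$, for $1\le i\le r$;
\item $y_i\to u_j$, for $0\le i\le r$ and $1\le j\le r$, of weight $1$ if $j\le i$
and weight $0$ if $j>i$.
\end{itemize}
The edges $z_j\to u$ now lead to $y_0$, and every $u_i$ has a copy of the edge
$u\to a_1$. Plays start in $y_0$, and there are $\ell+2k+2r+2$ states. An excursion
now leads from some $u_i$ through $a_1$ to $y_0$, and $L$ is unchanged.

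If player~1 stays in the charger, she gains a unit of energy at least once in every
$r$ moves of player~2, because the index cannot increase $r$ times in a row. She
cannot stay forever, since the priority is odd. So the proof of
Lemma~\ref{lem:exc} applies with the charger in place of $u$. In part~$(b)$,
player~2 may play arbitrarily inside the charger.

\begin{lemma}\label{lem:state-lower}
Every winning state-reading transducer in $\Gamma(k,\ell,r)$ has memory at least
$rL+1$.
\end{lemma}

\begin{proof}
Let $X$ be the set of memory values $m$ such that $(u_j,m)$ is a node of the
product for some $j$. The states $u_j$ are entered only from the states $y_i$, each
$y_i$ has an edge to every $u_j$, and the update does not depend on the target.
Hence for $m\in X$ all of $(u_1,m),\dots,(u_r,m)$ are nodes, and we can define
\[
f(m)=\min_{1\le j\le r}\bigl(r\cdot\varphi(u_j,m)+j\bigr).
\]
At a state $y_i$, the history determines the next memory value $m$. Let player~2
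move to a state $u_j$ that attains the minimum in $f(m)$. Outside the charger he
plays as in Lemma~\ref{lem:exc}$(b)$.

Let $m$ and $m'$ be the memory values at two consecutive visits to
$\{u_1,\dots,u_r\}$, and let $u_i$ be the first of the two states. Thus
$f(m)=r\cdot\varphi(u_i,m)+i$. We apply~\eqref{eq:phi} in three cases.
\begin{itemize}
\item Player~1 moves to $y_i$ and $i<r$. Then
$\varphi(u_{i+1},m')\le\varphi(u_i,m)$, so $f(m')\le f(m)+1$.
\item Player~1 moves to $y_i$ and $i=r$. Then
$\varphi(u_1,m')\le\varphi(u_r,m)+1$, so again $f(m')\le f(m)+1$.
\item An excursion of loss $\lambda\ge0$ takes place. Then
$\varphi(u_1,m')\le\varphi(u_i,m)-\lambda$, so $f(m')\le f(m)-r\lambda$.
\end{itemize}
The last case occurs infinitely often with $\lambda\ge L$. By
Lemma~\ref{lem:climb}, $\abs X\ge rL+1$.
\qed
\end{proof}

\begin{theorem}[State-reading Strategy Complexity]\label{thm:state}
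Let $d\ge2$, and consider only state-reading transducers.
\begin{enumerate}
\item For all $s\ge0$ and $\Delta\ge1$, among the games with at most $d$ priorities
and at most $s$ irregular states whose simple paths lose at most $\Delta$, the
worst-case memory is exactly $(s+1)(k+1)\Delta+1$.
\item For $n\ge\max\{d,8\}$ and $W\ge1$, the worst-case memory is $\Theta(n^2dW)$,
with absolute constants.
\end{enumerate}
\end{theorem}

\begin{proof}
Both upper bounds follow from Lemma~\ref{lem:state-upper}. For the lower bounds we
apply Lemma~\ref{lem:state-lower}.

For (1), take $\Gamma(k,1,s+1)$ with weight $-\Delta$ on the edges into $a_1$ and
weight $0$ on the other edges outside the charger. The irregular states are
$y_1,\dots,y_s$, and $L=(k+1)\Delta$.

For (2), let $r=\lfloor n/8\rfloor$, $k'=\min\{k,r\}$ and $\ell=n-2k'-2r-2$. Take
$\Gamma(k',\ell,r)$ with weight $-W$ on all edges outside the charger. We have
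$r\ge n/16$, $k'+1\ge d/8$ and $\ell\ge n/4$. By~\eqref{eq:length}, the memory
exceeds $r(k'+1)\ell W\ge n^2dW/512$.
\qed
\end{proof}

\begin{example}
Give weight $-W$ to all edges of $\Gamma(1,3,3)$ outside the charger. This game has
$13$ states and $2$ priorities, and $L=10W$. A winning state-reading transducer
needs memory $30W+1$, whereas $ndW=26W$.
\qed
\end{example}

Table~\ref{tab} collects the bounds of Theorems~\ref{thm:main} and~\ref{thm:state}.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Resource & Exact worst case & In terms of $n$, $d$, $W$\\
\hline\hline
Capacity & $(k+1)\Delta$ & $(k+1)(n-k\pm O(1))W$\\
\hline
Memory & $(k+1)\Delta+1$ & $(k+1)(n-k\pm O(1))W$\\
\hline
Memory, state-reading & $(s+1)(k+1)\Delta+1$ & $\Theta(n^2dW)$\\
\hline
\end{tabular}
\end{center}
\caption{Resources needed by player~1 in energy parity games, for
$k=\lfloor d/2\rfloor\ge1$.}\label{tab}
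\end{table}

\section{Consequences for Mean-payoff Parity Games}\label{sec:mp}

The \emph{mean payoff} of an infinite path is the limit inferior of the average
weights of its prefixes. A strategy \emph{ensures $\nu$} if all its outcomes
satisfy parity and have mean payoff at least $\nu$. This may require infinite
memory. However, Chatterjee, Henzinger and Jurdzi\'nski~\cite{CHJ05} showed that
if player~1 can ensure $\nu$, then for every $\delta>0$ she can ensure
$\nu-\delta$ with finite memory. We determine how much is needed. The translation
to energy parity games refines the shift of weights used in~\cite{CD12}.

\begin{theorem}\label{thm:mp}
Let $0<\varepsilon\le W$. If player~1 can ensure $\nu$ from a state, then she can
ensure $\nu-\varepsilon$ from it with memory at most
\[
\bigl((k+1)(n-k+1)-2\bigr)\cdot\frac{2W}{\varepsilon}+1 .
\]
For $k\ge1$ and $n\ge2k+3$, there is a game in which she can ensure $W$, and in
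which ensuring $W-\varepsilon$ requires memory at least
\[
\bigl((k+1)(n-k-2)+2\bigr)\cdot\Bigl(\frac{2W}{\varepsilon}-1\Bigr)+1 .
\]
\end{theorem}

\begin{proof}
For the upper bound, define integer weights
$w'=\lfloor(w-\nu)/\varepsilon\rfloor+1$. There are finitely many edges, so for
some $\delta>0$,
\[
w-\nu+\delta\ \le\ \varepsilon w'\ \le\ w-\nu+\varepsilon .
\]
Take a finite-memory strategy that ensures $\nu-\delta$. Every cycle of its product
has average $w$-weight at least $\nu-\delta$, and hence nonnegative $w'$-weight. So
player~1 wins the energy parity game with weights $w'$.

Since $\nu\le W$, we have $w'\ge-\lfloor2W/\varepsilon\rfloor$. By
Theorem~\ref{thm:upper} and the note after it, she wins that game within the stated
memory. The outcomes of this strategy have nonnegative mean payoff for $w'$, and
therefore mean payoff at least $\nu-\varepsilon$ for $w$.

For the lower bound, take $\Gamma(k,n-2k-2)$ with weight $W$ on the loop and $-W$ on
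all other edges. Player~1 ensures $W$ by making the excursions of
Lemma~\ref{lem:exc}$(a)$ and looping $i$ times before the $i$-th one.

If a transducer ensures $W-\varepsilon$, then no cycle of its product has average
weight below $W-\varepsilon$. It therefore wins the energy parity game with weights
$(w-W+\varepsilon)/\varepsilon$. These weights are $1$ on the loop and
$-(2W/\varepsilon-1)$ elsewhere, so they are admissible. The bound follows from
Lemma~\ref{lem:memory} and~\eqref{eq:length}.
\qed
\end{proof}

\end{document}
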